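\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\ehk}{\operatorname{e}_{\mathrm{HK}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hght}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
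\newcommand{\gr}{\operatorname{gr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\kk}{{\langle k\rangle}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\ulim}{\operatorname{lim}_{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The optimal constant in the asymptotic Lech inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in Lech's inequality for ideals of large colength in an arbitrary Noetherian local ring $R$ of dimension $d\geq 1$. It is the maximum of Mumford's first flat multiplicity $\eh_1(\widehat R_P)$ over the primes $P$ of height $d-1$. In particular, the inequality for regular rings holds asymptotically in $R$ if and only if all these localizations are semistable.

In characteristic $p>0$ we obtain the corresponding formula for the Hilbert--Kunz multiplicity, and we prove the conjecture of Huneke, Ma, Quy and Smirnov that the asymptotic Lech constant is smaller than $\ehk(R)$ whenever $\eh(\widehat R_{\red})>1$.
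\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and preliminaries}

The multiplicity of an ideal is at most a fixed multiple of its colength, by the following result of Lech \cite{Lech}.

\begin{theorem}[Lech's inequality]\label{thm.Lech}
If $I$ is an $\m$-primary ideal in a $d$-dimensional Noetherian local ring $(R,\m)$, then $\eh(I)\leq d!\eh(R)\ell(R/I)$.
\end{theorem}

The factor $\eh(R)$ is rarely the best one. Mumford \cite[Section 3]{Mumford} introduced the \emph{flat multiplicities}
\[
\eh_0(R)=\sup_{\sqrt I=\m}\frac{\eh(I)}{d!\ell(R/I)},\qquad \eh_r(R)=\eh_0(R[[t_1,\dots,t_r]]),
\]
showed that $\eh_0(R)\geq\eh_1(R)\geq\dots\geq1$, and called $R$ \emph{semistable} when $\eh_1(R)=1$. Huneke, Ma, Quy and Smirnov \cite{HMQS} asked what happens for ideals of large colength, that is, for the constant
\[
c_\infty(R)=\limsup_{\ell(R/I)\to\infty}\frac{\eh(I)}{d!\ell(R/I)}
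:=\lim_{N\to\infty}\ \sup_{\substack{\sqrt I=\m\\ \ell(R/I)>N}}\frac{\eh(I)}{d!\ell(R/I)}.
\]

\begin{conjecture}[{\cite[Conjectures 1.2 and 1.3]{HMQS}}]\label{conj}
Let $R$ be a Noetherian local ring of positive dimension.
\begin{enumerate}
\item[(a)] If $\widehat R$ has an isolated singularity, then $c_\infty(R)=1$.
\item[(b)] $c_\infty(R)<\eh(R)$ if and only if $\eh(\widehat R_{\red})>1$.
\item[(c)] If $R$ has characteristic $p>0$ and $\eh(\widehat R_{\red})>1$, then $c_\infty(R)<\ehk(R)$.
\end{enumerate}
\end{conjecture}

The main theorem of \cite{HMQS} gives (a) in characteristic $p>0$ with perfect residue field, and (b) in equal characteristic. Ma and Smirnov \cite{MSuniform} proved (b) in general. Chen and Liu \cite{ChenLiu} recently proved (a) in general, and this implies (c) for isolated singularities. They deduce (a) from the estimate
\begin{equation}\label{eq.CL}
c_\infty(R)\leq\max\Big\{c_\infty(R/xR),\ \sup_{P\neq\m}\eh(R_P)\Big\},
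\end{equation}
where $x\in\m$ is a nonzerodivisor and $R$ is complete, reduced, equidimensional of dimension at least two, and Cohen--Macaulay on the punctured spectrum, with infinite residue field. By a refinement of this estimate they also find non-isolated klt cones with $c_\infty(R)=1$.

Our main result computes $c_\infty(R)$ for every ring and settles (c).

\begin{theoremA}[Theorems \ref{thm.formula}, \ref{thm.HKconj} and \ref{thm.HKlimit}]
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq1$, and let $P$ range over the primes of $\widehat R$ of height $d-1$.
\begin{enumerate}
\item In any characteristic,
\[
c_\infty(R)=\max_P\ \eh_1(\widehat R_P).
\]
In particular, $c_\infty(R)=1$ if and only if every $\widehat R_P$ is semistable.
\item Conjecture \ref{conj}(c) is true.
\item In characteristic $p>0$,
\[
\limsup_{\ell(R/I)\to\infty}\frac{\ehk(I)}{\ell(R/I)}=\max_P\ \ehk(\widehat R_P).
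\]
Moreover, $\ehk(I)/\ell(R/I)\to1$ as $\ell(R/I)\to\infty$ if and only if $\widehat R$ is equidimensional and has an isolated singularity.
\end{enumerate}
\end{theoremA}

The existence of the maxima is part of the statement, and for excellent $R$ there is no need to complete. Since regular local rings are semistable, (1) contains Conjecture \ref{conj}(a). For $d=1$ it is the formula of \cite[Proposition 5.11]{HMQS}. The last assertion of (3) removes the hypotheses that the residue field be perfect and $\widehat R$ reduced from \cite[Theorem B]{HMQS}, and shows that the remaining hypotheses are necessary. The method also shows that $\eh_r$, for $r\geq 1$, is upper semicontinuous on the closed points of a variety (Corollary \ref{cor.usc}). Ma and Smirnov prove a weak semicontinuity result for $\eh_0$ in \cite{MSstability}.

We obtain the two formulas from a sharper one, in which the multiplicity is replaced by the colength of a single power. This is our main technical result.

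\begin{theoremB}[Theorem \ref{thm.B}]
Let $(R,\m)$ be an excellent local ring of positive dimension and let $k\geq2$. Then
\[
\limsup_{\ell(R/I)\to\infty}\frac{\ell(R/I^k)}{\ell(R/I)}
=\max_{\dim R/P=1}\ \sup_J\frac{\ell(R_P[[t]]/J^k)}{\ell(R_P[[t]]/J)},
\]
where $J$ ranges over the proper ideals of finite colength in $R_P[[t]]$. The same holds for Frobenius powers in characteristic $p>0$.
\end{theoremB}

The proof, given in Section 4, builds on several earlier ideas. We use the filtration by the ideals $I:x^i$, as in \cite[Section 5]{HMQS}, and the degeneration of $R$ to $(R/xR)[T]$ along a generic linear form $x$, as in \cite{MSuniform}. Chen and Liu \cite{ChenLiu} already separate the ideals for which $\ell(R/(I,x))$ is bounded, and study them through a limiting curve in a catapower of $R$. We do the same in Proposition \ref{prop.curve}.

To get an equality, no step of the induction may lose a constant factor. We therefore keep the variable $T$ and induct on the dimension of the support of the limit ideal. What makes this possible is Lemma \ref{lem.cut}, which cuts an ideal, at arbitrarily small cost, into pieces that each live at a single scale in the direction of $x$. Section 2 relates powers to multiplicities, and Section 3 controls the changes of rings.

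\subsection{Ordinary and Frobenius powers}
All rings other than ultraproducts are Noetherian. A \emph{primary ideal} of a local ring will mean an ideal primary to the maximal ideal. A \emph{scalar extension} is a flat local map $(R,\m)\to(R',\m')$ with $\m R'=\m'$. It preserves dimension and the colengths of ideals. Examples are completion and $R\to R(u)=R[u]_{\m R[u]}$, where $u$ is a finite set of variables. A ring map is \emph{regular} if it is flat with geometrically regular fibers.

We treat two cases together. In the \emph{ordinary case}, $k$ is a positive integer and $I^\kk=I^k$. In the \emph{Frobenius case}, all rings have characteristic $p$, $k$ is a power of $p$, and $I^\kk=I^{[k]}$. Thus $I^\kk$ is generated by the $k$-fold products, respectively the $k$-th powers, of any set of generators of $I$. In particular its formation commutes with extension of ideals.

\begin{definition}
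For a primary ideal $I$ of a $d$-dimensional local ring $R$, put
\[
\vol(I)=\lim_{k\to\infty}\frac{\ell(R/I^\kk)}{k^d},\qquad \rho(I)=\frac{\ell(R/I^\kk)}{\ell(R/I)}.
\]
Let $\rho_r(R)$ be the supremum of $\rho(J)$ over the primary ideals $J$ of $R[[t_1,\dots,t_r]]$. For an ideal $\fa\subseteq R$, put
\[
\tau(R,\fa)=\sup\{\rho_1(R_P)\mid P\supseteq\fa,\ \dim R/P=1\},
\]
with $\sup\emptyset=0$. The dependence of $\rho$, $\rho_r$ and $\tau$ on $k$ is suppressed.
\end{definition}

So $\vol(I)=\eh(I)/d!$ in the ordinary case and $\vol(I)=\ehk(I)$ in the Frobenius case. The number $\rho_r(R)$ depends only on $\widehat R$ and can be computed in $R[t_1,\dots,t_r]_{(\m,t)}$. Taking preimages of ideals shows that
\begin{equation}\label{eq.quot}
\rho_r(R/\fb)\leq\rho_r(R)\ \text{ for }\fb\subseteq\m,\qquad\text{hence}\qquad\rho_r(R)\leq\rho_{r+1}(R).
\end{equation}

Recall that $\ehk(Q)=\eh(Q)$ for parameter ideals $Q$, and that the two multiplicities agree in dimension at most one. We also use two results of Watanabe and Yoshida \cite[Lemma 4.2 and Theorem 1.5]{WY}. First,
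\begin{equation}\label{eq.WY}
\ehk(I)\leq\ehk(R)\ell(R/I).
\end{equation}
Second, if $\widehat R$ is unmixed, then the inequality $\ehk(R)\geq1$ is an equality only for regular $R$.

\section{Comparison between multiplicity and the colength of a power}

In this section we show that the limit defining $\vol(I)$ converges uniformly in $I$ after division by the colength. For ordinary powers we need Huneke's uniform Artin--Rees and Brian\c con--Skoda theorems.

\begin{theorem}[{Huneke \cite[Theorems 4.12 and 4.13]{Huneke}}]\label{thm.Huneke}
Let $A$ be essentially of finite type over an excellent local ring.
\begin{enumerate}
\item For finitely generated modules $N\subseteq M$ there is $c$ such that $I^kM\cap N\subseteq I^{k-c}N$ for all ideals $I$ and all $k\geq c$.
\item If $A$ is reduced, there is $c$ such that $\overline{I^k}\subseteq I^{k-c}$ for all ideals $I$ and all $k\geq c$.
\end{enumerate}
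\end{theorem}

The same constants work in all localizations of $A$. Below, the multiplicity of a module is always taken in the dimension of the ring, so it is additive on short exact sequences.

\begin{lemma}\label{lem.lower}
Let $A$ be as in Theorem \ref{thm.Huneke} and let $M$ be a finitely generated $A$-module. There is $c$ with the following property. If $P$ is a prime of height $h$ with infinite residue field, $I$ is a primary ideal of $A_P$, and $k>c$, then
\[
\ell(M_P/I^kM_P)\geq\eh(I,M_P)\frac{(k-c)^h}{h!}.
\]
\end{lemma}

\begin{proof}
For $N\subseteq M$, Theorem \ref{thm.Huneke}(1) gives $c'$ such that
\[
\ell(M_P/I^kM_P)\geq\ell(N_P/I^{k-c'}N_P)+\ell\big((M/N)_P/I^k(M/N)_P\big).
\]
Using a prime filtration, we may thus assume $M=A/\fp$. We may also assume that the domain $D=M_P$ has dimension $h$, since otherwise the multiplicity is zero. Let $Q$ be a minimal reduction of $ID$. Then $I^kD\subseteq\overline{Q^k}\subseteq Q^{k-c}$ by Theorem \ref{thm.Huneke}(2).

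It remains to see that $\ell(D/Q^j)\geq\eh(Q)\binom{j+h-1}{h}$, which is known (see \cite{HH}). Indeed, $\gr_Q(D)$ is a quotient of $(D/Q)[X_1,\dots,X_h]$. A composition series of $D/Q$ induces a filtration of $\gr_Q(D)$ whose factors are graded quotients of $\kappa(P)[X_1,\dots,X_h]$. By additivity of multiplicity, exactly $\eh(Q)$ of the factors are the whole polynomial ring.
\end{proof}

\begin{proposition}\label{prop.unif}
Let $R$ be a local ring of dimension $d\geq1$. There is $C$ such that, for all primary ideals $I$ and all $k$,
\[
\left|\frac{\rho(I)}{k^d}-\frac{\vol(I)}{\ell(R/I)}\right|\leq\frac Ck.
\]
\end{proposition}

\begin{proof}
We are free to make a scalar extension. In the Frobenius case we may therefore assume that $R$ is complete with perfect residue field, hence $F$-finite. Then \cite[Theorem 3.6]{Polstra} gives $C$ such that
\[
\big|q^d\ell(R/I^{[k]})-\ell(R/I^{[kq]})\big|\leq Cq^dk^{d-1}\ell(R/I)
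\]
for all primary $I$ and all powers $k,q$ of $p$. Divide by $q^d$ and let $q\to\infty$.

In the ordinary case, assume that $R$ is complete with infinite residue field. Write $R=S/\fb$, where $S$ is a complete local complete intersection of dimension $d$, and let $J\subseteq S$ be the preimage of $I$. By Lech's inequality,
\begin{equation}\label{eq.add}
\eh(I)+\eh(J,\fb)=\eh(J)\leq d!\eh(S)\ell(R/I).
\end{equation}
A minimal reduction of $J$ is generated by a regular sequence, so $\ell(S/J^k)\leq\eh(J)\binom{k+d-1}{d}$. Also $\ell(R/I^k)=\ell(S/J^k)-\ell(\fb/(\fb\cap J^k))$. By Theorem \ref{thm.Huneke}(1) and Lemma \ref{lem.lower}, there is $c$ independent of $I$ such that for $k>c$,
\[
\eh(I)\frac{(k-c)^d}{d!}\leq\ell(R/I^k)\leq\eh(J)\frac{(k+d)^d}{d!}-\eh(J,\fb)\frac{(k-c)^d}{d!}.
\]
By \eqref{eq.add}, both bounds differ from $\eh(I)k^d/d!$ by at most a constant times $k^{d-1}\ell(R/I)$. The values $k\leq c$ are covered by \eqref{eq.add} and $\ell(R/I^k)\leq\ell(S/J^k)$.
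\end{proof}

We will also need a crude bound that is uniform in the ring.

\begin{lemma}\label{lem.crude}
If $\m$ is generated by $v$ elements, then $1\leq\rho(I)\leq\Gamma:=(v+1)!\,k^{v+1}$ for every primary ideal $I$ of $(R,\m)$.
\end{lemma}

\begin{proof}
By a scalar extension, the Cohen structure theorem and \eqref{eq.quot}, we may assume that $R$ is regular of dimension $w\leq v+1$ with infinite residue field. If $z_1,\dots,z_w$ generate a reduction of $I$, then $\ell(R/I^\kk)\leq\ell(R/(z_1^k,\dots,z_w^k))=k^w\eh(I)\leq k^ww!\,\ell(R/I)$.
\end{proof}

\section{Localization and regular base change}

The aim of this section is Corollary \ref{cor.tau}, which says that $\tau$ does not increase under the changes of rings made in Section 4. In Sections 3 and 4 we take $k\geq2$.

We start by producing ideals of large colength along a curve. This will give the lower bounds in Theorems A and B. The construction extends \cite[Example 4.8]{HMQS}; compare also the localization theorem for lim-stability in \cite{MSstability}.

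\begin{lemma}\label{lem.curve}
Let $(R,\m)$ be a local ring, $P$ a prime with $\dim R/P=1$, and $J$ a primary ideal of $S=R[t]_{(P,t)}$. There are primary ideals $I_n\subseteq R$ such that $\ell(R/I_n)\to\infty$ and, for every $k$, $\rho(I_n)\to\rho(J)$.
\end{lemma}

\begin{proof}
Let $J_0$ be the contraction of $J$ to $B=R[t]_{(\m,t)}$. Choose $x\in\m\setminus P$ and let $I_n$ be the image of $J_0$ in $B/(t-x^n)=R$. The module $M=B/J_0^\kk$ has the one-dimensional support $V(P,t)$, and $t-x^n$ is a parameter on it. Hence
\begin{align*}
\ell(R/I_n^\kk)&=\eh(t-x^n;M)+\ell(0:_M(t-x^n))\\
&=n\,\ell(R/(P,x))\,\ell(S/J^\kk)+\ell(0:_M(t-x^n)),
\end{align*}
where $\eh(t-x^n;M)$ is the one-dimensional multiplicity. The last term is at most $\ell(H^0_{(\m,t)}(M))$, which does not depend on $n$. Divide this formula by the same formula for $k=1$.
\end{proof}

\begin{corollary}\label{cor.chain}
If primes $Q\subseteq P$ of a ring $A$ are joined by a saturated chain of length $h$, then $\rho_{r+h}(A_Q)\leq\rho_r(A_P)$ for all $r\geq0$. In particular, if $R$ is local, $Q\supseteq\fa$ is prime and $1\leq s\leq\dim R/Q$, then
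\[
\rho_s(R_Q)\leq\tau(R,\fa)\leq\rho_0(R).
\]
\end{corollary}

\begin{proof}
For $h=1$, apply Lemma \ref{lem.curve} to $A[t_1,\dots,t_r]_{(P,t)}$ and its prime $(Q,t)$. The general case follows by induction. For the second assertion use \eqref{eq.quot} and a chain of length $\dim R/Q$ from $Q$ to the maximal ideal.
\end{proof}

The proof of the next result uses a spare variable to absorb the extension of residue fields. This is why we assume $r\geq1$.

\begin{proposition}\label{prop.regular}
Let $(S,\m)\to S'$ be a flat local map whose closed fiber is geometrically regular of dimension $h$. Then $\rho_r(S')\leq\rho_{r+h}(S)$ for all $r\geq1$.
\end{proposition}

\begin{proof}
We begin with three special cases, in which $u$ is one variable.

\emph{Case 1: $S'=S[u]_Q$ with $Q$ maximal over $\m$.} Here we allow $r=0$. Replacing $S$ by $S[t_1,\dots,t_r]_{(\m,t)}$, we may in fact assume $r=0$. For a $Q$-primary ideal $J\subseteq S[u]$, let $\operatorname{in}(J)$ be the ideal generated by the terms of highest degree of its elements. This ideal is $(\m,u)$-primary, and filtering by degree gives
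\[
\ell(S[u]/\operatorname{in}(J))=\ell_S(S[u]/J)=[\kappa(Q):\kappa(\m)]\,\ell(S'/JS').
\]
The same holds for $J^\kk$. Since $\operatorname{in}(J)^\kk\subseteq\operatorname{in}(J^\kk)$, we get $\rho(JS')\leq\rho(\operatorname{in}(J))\leq\rho_1(S)$.

\emph{Case 2: $S'=S(u)$.} Corollary \ref{cor.chain} gives $\rho_r(S(u))\leq\rho_{r-1}(S[u]_{(\m,u)})=\rho_r(S)$.

\emph{Case 3: $S'$ is essentially \'etale over $S$.} Let $g\in S[u]$ be a monic lift of the minimal polynomial of a primitive element of the residue field extension, and let $Q=(\m,g)$. The map $S[t]_{(\m,t)}\to S[u]_Q$ sending $t$ to $g$ is essentially \'etale. So is $S[t]_{(\m,t)}\to S'[t]_{(\m,t)}$, and the two residue field extensions are the same. Hence $S[u]_Q$ and $S'[t]_{(\m,t)}$ have isomorphic completions. By Case 1, $\rho_r(S')=\rho_{r-1}(S[u]_Q)\leq\rho_r(S)$.

A smooth algebra is locally \'etale over a polynomial ring. So every essentially smooth local map is a composite of maps of these three kinds, and the proposition holds for it.

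\emph{The general case.} Let $z=z_1,\dots,z_h\in S'$ lift a regular system of parameters of $S'/\m S'$. Write $t=t_1,\dots,t_r$, and write $\n$ for the ideal generated by $\m,z,t$ in any of the rings below. Let $J\subseteq S'[t]$ be $\n$-primary and choose $q$ with $\n^q\subseteq J^\kk$. We must show that $\rho(J)\leq\rho_{r+h}(S)$.

By \eqref{eq.quot} we may reduce $S$ and $S'$ modulo $\m^q$. Then $S\to S'$ has only one fiber, so it is regular. By Popescu's theorem \cite{Popescu}, a regular map is a filtered colimit of smooth maps. Localizing, we write $S'$ as a filtered colimit of essentially smooth local $S$-algebras $S_\alpha$ along local maps.

Choose composition series
\[
J=J_0\subset\dots\subset J_l=S'[t],\qquad \n^q=H_0\subset\dots\subset H_{l'}=J^\kk,
\]
and finite generating sets for all these ideals. For large $\alpha$, the generators and the $z_i$ lift to $S_\alpha[t]$ and $S_\alpha$, in such a way that the lifted ideals satisfy the displayed equalities and inclusions, as well as
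\[
J\subseteq\n,\qquad \n J_i\subseteq J_{i-1},\qquad\n H_i\subseteq H_{i-1}.
\]
Indeed, all this amounts to finitely many equations.

The $z_i$ are linearly independent in the cotangent space of $S'/\m S'$, hence also in that of the regular local ring $S_\alpha/\m S_\alpha$. So $(\m,z)S_\alpha$ is prime. Let $S''$ be the localization of $S_\alpha$ at this prime. It is essentially smooth over $S$, and $z$ is a regular system of parameters of its closed fiber. By the fiberwise criterion for flatness, both $S'$ and $S''$ are scalar extensions of $S[Z_1,\dots,Z_h]_{(\m,Z)}$. Therefore $\ell(S''[t]/\n^q)=\ell(S'[t]/\n^q)$.

Let $J''\subseteq S''[t]$ be the extension of the lift of $J$. It is $\n$-primary, and each step of the two extended chains has length at most one, provided we take each ideal in a chain to be generated by the previous one and one more element. Thus
\[
\ell(S''[t]/J'')\leq l=\ell(S'[t]/J),\qquad
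\ell(S''[t]/(J'')^\kk)\geq\ell(S'[t]/\n^q)-l'=\ell(S'[t]/J^\kk).
\]
It follows that $\rho(J)\leq\rho(J'')\leq\rho_r(S'')\leq\rho_{r+h}(S)$.
\end{proof}

\begin{corollary}\label{cor.tau}
Let $(A,\m)$ be a local ring and $\fa$ an ideal with $\dim A/\fa\geq1$.
\begin{enumerate}
\item If $A\to B$ is a regular scalar extension, then $\tau(B,\fa B)\leq\tau(A,\fa)$.
\item Let $\m=(y_1,\dots,y_v)$ and let $A(u_1,\dots,u_v)\to B$ be a regular scalar extension. Put $x=\sum u_iy_i$, $\widetilde B=(B/xB)[[T]]$ and $\widetilde\fa=(\fa,T)\widetilde B$. Then
\[
\dim\widetilde B/\widetilde\fa=\dim A/\fa-1\qquad\text{and}\qquad\tau(\widetilde B,\widetilde\fa)\leq\tau(A,\fa).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $P'\supseteq\fa B$ be a prime with $\dim B/P'=1$ and let $P=P'\cap A$. The closed fiber of $A_P\to B_{P'}$ has dimension $h\leq\dim B/PB-1=\dim A/P-1$. By Proposition \ref{prop.regular} and Corollary \ref{cor.chain}, $\rho_1(B_{P'})\leq\rho_{1+h}(A_P)\leq\tau(A,\fa)$.

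(2) For a prime $P\neq\m$ of $A$, the element $x$ is a nonzero nonunit of the local domain $(A/P)(u)$. Hence
\begin{equation}\label{eq.dim}
\dim B/(P,x)B=\dim A/P-1.
\end{equation}
Applied to the minimal primes of $\fa$, this gives the first assertion.

A prime of $\widetilde B$ that contains $\widetilde\fa$ and has one-dimensional quotient is of the form $(P',T)$, where $P'\supseteq(\fa,x)B$ and $\dim B/P'=1$. Comparing completions, we see that $\rho_1(\widetilde B_{(P',T)})=\rho_2((B/xB)_{P'})$. The prime $P=P'\cap A$ is not maximal, so some $y_i$ is a unit of $A_P$, and $A_P[u]/(x)$ is a polynomial ring over $A_P$. Since $A[u]/(x)\to B/xB$ is regular, so is $A_P\to(B/xB)_{P'}$. By \eqref{eq.dim}, its closed fiber has dimension $h\leq\dim A/P-2$. As before, $\rho_2((B/xB)_{P'})\leq\rho_{2+h}(A_P)\leq\tau(A,\fa)$.
\end{proof}

\section{Proof of Theorem B}

We prove the upper bound for ideals in a varying family of rings (Theorem \ref{thm.family}). This extra generality is what will show that our suprema are maxima. We first recall the cataproducts of Schoutens \cite{Schoutens}.

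Fix an ultrafilter $\cU$ on a set of indices $n$. We write $\ulim$ for the limit along $\cU$, and ``almost all'' refers to $\cU$. A \emph{bounded family} is a family of local rings $(R_n,\m_n)$ such that, for some $v$, almost every $\m_n$ is generated by $v$ elements. The ultraproduct $\prod_\cU R_n$ is then a local ring whose maximal ideal has $v$ generators. Its completion $(R_\sharp,\m_\sharp)$ is a complete Noetherian local ring, the \emph{cataproduct} of the family. For ideals $J_n\subseteq R_n$, let $J_\sharp$ be the ideal generated by the image of $\prod_\cU J_n$. Then
\[
R_\sharp/(J_\sharp+\m_\sharp^q)=\prod\nolimits_\cU R_n/(J_n+\m_n^q)\qquad\text{for all }q.
\]
Hence cataproducts commute with quotients and with adjoining power series variables. Moreover,
\begin{equation}\label{eq.los}
\ell(R_\sharp/J_\sharp)=\ulim\ell(R_n/J_n)\quad\text{in }\mathbb N\cup\{\infty\}.
\end{equation}
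Indeed, this holds for the ideals $J_n+\m_n^q$ by \L o\'s's theorem, as their colengths are bounded. If either side of \eqref{eq.los} is finite, then by Nakayama's lemma there is $q$ with $\m_n^q\subseteq J_n$ for almost all $n$.

We will use Andr\'e's theorem \cite{Andre}: a flat local map from an excellent local ring is regular as soon as its closed fiber is geometrically regular.

\begin{lemma}\label{lem.cata}
\begin{enumerate}
\item Let $(R_n)$ be a bounded family, $u$ a finite set of variables, and $B$ the cataproduct of the rings $R_n(u)$. Then $R_\sharp(u)\to B$ is a regular scalar extension.
\item Let $P_n$ be primes of a finite-dimensional excellent ring $A$. Let $\eta$ be the prime ideal of the elements that lie in almost all $P_n$, and let $h=\ulim\hght(P_n/\eta)$. Then the rings $A_{P_n}$ form a bounded family. If $S$ is its cataproduct, then $A_\eta\to S$ is flat and local, with geometrically regular closed fiber of dimension $h$.
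\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K_n=R_n/\m_n$ and $K=\prod_\cU K_n$. The residue field $E=\prod_\cU K_n(u)$ of $B$ contains $K(u)$, so the map is defined and local. We have $\m_B=\m_\sharp B$, and the two rings have the same Hilbert--Samuel function by \eqref{eq.los}. So the surjection $\gr(R_\sharp(u))\otimes_{K(u)}E\to\gr(B)$ is bijective, and the map is flat by the local criterion \cite[Theorem 22.3]{Matsumura}.

By Andr\'e's theorem it remains to see that $E$ is separable over $K(u)$. We may assume that $K$, hence almost every $K_n$, has characteristic $p$. A basis of $K(u)^{1/p}$ over $K(u)$ consists of the products $b\,u^{\beta/p}$, with $b$ in a $K$-basis of $K^{1/p}$ and $0\leq\beta_i<p$. Any finitely many of the $b$ are represented, for almost all $n$, by $K_n$-independent elements $b_n\in K_n^{1/p}$. The products $b_nu^{\beta/p}$ are then independent over $K_n(u)$. So the basis remains independent over $E$, and Mac Lane's criterion applies.

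(2) As $\eta$ is finitely generated, almost all $P_n$ contain it. Put $D=A/\eta$ and $\kappa=\kappa(\eta)$. By excellence and generic freeness, there is $f\notin\eta$ such that $D_f$ is regular and all $(\eta^i/\eta^{i+1})_f$ are flat over $D_f$. Almost all $P_n$ avoid $f$. For these, let $z_n$ be $h$ elements lifting a regular system of parameters of $D_{P_n}$. Then $P_nA_{P_n}=(\eta,z_n)$, so the family is bounded. The map $A_\eta\to S$ exists and is local by the definition of $\eta$.

The module $A_{P_n}/\eta^iA_{P_n}$ has a filtration by $l_i=\ell(A_\eta/\eta^iA_\eta)$ copies of $D_{P_n}$. So $z_n$ is a regular sequence on it. If $z$ is the image of $(z_n)$ in $S$, then \eqref{eq.los} gives
\[
\ell\big(S/(\eta^iS+(z)^j)\big)=l_i\binom{j+h-1}{h}\qquad(i,j\geq1).
\]
For $i=1$ this says that $F=S/\eta S$ is regular of dimension $h$, with maximal ideal $(z)$. Taking multiplicities with respect to $z$, we then see that $\eta^iS/\eta^{i+1}S$ has rank $l_{i+1}-l_i$ over $F$. So the surjection $\gr_\eta(A_\eta)\otimes_\kappa F\to\gr_{\eta S}(S)$ is bijective, and $S$ is flat over $A_\eta$ by the local criterion.

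Finally, let $\kappa'/\kappa$ be purely inseparable of finite degree $s$, and choose a finite $D$-algebra $D'\subseteq\kappa'$ with fraction field $\kappa'$. After changing $f$, the ring $D'_f$ is regular and free over $D_f$. For almost all $n$, the ring $D'_{P_n}$ is regular local of dimension $h$, and $P_nD'_{P_n}$ contains the $s$-th power of its maximal ideal. The cataproduct of the $D'_{P_n}$ is therefore $F\otimes_{D_f}D'_f=F\otimes_\kappa\kappa'$. By \eqref{eq.los} it has the Hilbert--Samuel function of a regular local ring, so it is regular.
\end{proof}

Now let $I$ be a primary ideal of $(R,\m)$ and let $x\in\m$. Put
\[
\lambda_I(i)=\ell\big(R/((I:x^i)+(x))\big)=\ell(x^iM/x^{i+1}M),\qquad M=R/I.
\]
This function is nonincreasing and vanishes for $i\geq\ell(R/I)$. Since $R/(I:x^m)\cong x^mM$, we have
\begin{equation}\label{eq.window}
\ell\big(R/((I:x^m)+(x^b))\big)=\sum_{m\leq i<m+b}\lambda_I(i).
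\end{equation}
By monotonicity, for every integer $a\geq1$,
\begin{equation}\label{eq.sample}
\ell(R/I)\leq a\sum_{i\geq0}\lambda_I(ia)\leq\ell(R/I)+(a-1)\lambda_I(0).
\end{equation}

We would like to describe $I$ by a bounded number of the ideals $I:x^{ia}$, while keeping the error in \eqref{eq.sample} small. The next lemma achieves this after enlarging $I$. Its choice of cut points by averaging over an offset is the familiar shifting argument (see \cite{HochbaumMaass}).

\begin{lemma}\label{lem.cut}
Given $v$, $k$ and $0<\eps<1$, there is an integer $g$ with the following property. Let $(R,\m)$ be a local ring with $\m$ generated by $v$ elements, let $x\in\m$, and let $I$ be a primary ideal of colength $L$. Then there are a primary ideal $J\supseteq I$ and an integer $a\geq1$ such that
\begin{enumerate}
\item $\rho(I)\leq(1+3\eps)\rho(J)$;
\item $\ell(R/J)\geq L/\big(g(2+\log_2L)\big)$;
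\item $x^{ga}\in J$ and $(a-1)\lambda_J(0)\leq\eps\,\ell(R/J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $s\geq1/\eps$ and put $N=3k^{s+1}$. For $c\in\{0,\dots,s-1\}$, put $m_0=0$ and $m_j=k^{c+(j-1)s}$ for $j\geq1$. As $c$ and $j\geq1$ vary, the intervals $[m_j,km_j)$ are pairwise disjoint. Since $\sum_i\lambda_I(i)=L$, we can fix $c$ such that
\begin{equation}\label{eq.offset}
\sum_{j\geq1}\ \sum_{m_j\leq i<km_j}\lambda_I(i)\leq\eps L.
\end{equation}
Put $b_j=k(m_{j+1}-m_j)$ and $I_j=(I:x^{m_j})+(x^{b_j})$ for $j\geq0$. If $I_j\neq R$, then $m_j<L$. So at most $2+\log_2L$ of these ideals are proper.

We make three estimates. First, $I_j^\kk\subseteq(I^\kk:x^{km_j})+(x^{b_j})$. Applying \eqref{eq.window} to $I^\kk$ gives
\begin{equation}\label{eq.cut1}
\sum_j\ell(R/I_j^\kk)\geq\sum_j\ \sum_{km_j\leq i<km_{j+1}}\lambda_{I^\kk}(i)=\rho(I)L.
\end{equation}
Second, $m_j+b_j\leq km_{j+1}$, so \eqref{eq.window} and \eqref{eq.offset} give
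\begin{equation}\label{eq.cut2}
\sum_j\ell(R/I_j)\leq(1+\eps)L.
\end{equation}
Third, $b_0\leq k^s$, and $b_j\leq k^{s+1}m_j\leq2k^{s+1}(m_j-m_{j-1})$ for $j\geq1$. As $\lambda_{I_j}(0)=\lambda_I(m_j)$ and $\lambda_I$ is nonincreasing,
\begin{equation}\label{eq.cut3}
\sum_jb_j\lambda_{I_j}(0)\leq k^sL+2k^{s+1}L\leq NL.
\end{equation}

To each proper $I_j$ assign the weight
\[
w_j=\ell(R/I_j)+\frac\eps Nb_j\lambda_{I_j}(0)+\frac{\eps L}{2+\log_2L}.
\]
By \eqref{eq.cut2} and \eqref{eq.cut3}, $\sum w_j\leq(1+3\eps)L$. By \eqref{eq.cut1}, some proper $J=I_j$ therefore satisfies
\[
\rho(I)w_j\leq(1+3\eps)\ell(R/J^\kk).
\]
Since $w_j\geq\ell(R/J)$, this gives (1). By Lemma \ref{lem.crude} it also gives $w_j\leq4\Gamma\ell(R/J)$. Take $g\geq4\Gamma N/\eps^2$ and $a=\lceil b_j/g\rceil$. The third term of $w_j$ yields (2). Finally, $x^{ga}\in J$ because $ga\geq b_j$, and the second term of $w_j$ yields
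\[
(a-1)\lambda_J(0)\leq\frac{b_j\lambda_J(0)}g\leq\frac{4\Gamma N}{g\eps}\ell(R/J)\leq\eps\,\ell(R/J).\qedhere
\]
\end{proof}

We next treat families of ideals that are long in only one direction.

\begin{proposition}\label{prop.curve}
Let $(R_n,\m_n)$ be a bounded family, let $x_n\in\m_n$, and let $I_n\subseteq R_n$ be primary ideals. Suppose that $\ulim\ell(R_n/I_n)=\infty$ and $\ulim\ell(R_n/(I_n,x_n))<\infty$. Then
\[
\ulim\rho(I_n)\leq\tau(R_\sharp,I_\sharp).
\]
\end{proposition}

\begin{proof}
Put $A=R_\sharp$, $\tau=\tau(A,I_\sharp)$ and $L_n=\ell(R_n/I_n)$, and let $x\in A$ be the image of $(x_n)$. Write $\lambda_n$ and $\lambda'_n$ for the functions $\lambda$ of $I_n$ and $I_n^\kk$ with respect to $x_n$. A fixed power of $\m_n$ lies in almost every $(I_n,x_n)$, so a fixed power lies in almost every $(I_n^\kk,x_n)$. Thus there is $N$ with $\lambda_n(0)\leq\lambda'_n(0)\leq N$ for almost all $n$. By \eqref{eq.los}, $A/I_\sharp$ is one-dimensional and $x$ is a parameter on it.

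For a finitely generated $A$-module $M$ supported on $V(I_\sharp)$, put
\begin{equation}\label{eq.deg}
\deg M=\lim_{b\to\infty}\frac{\ell(M/x^bM)}b=\sum_P\ell(A/(P,x))\,\ell(M_P),
\end{equation}
where $P$ runs over the minimal primes of $I_\sharp$.

Fix an integer $g\geq1$ and put $a_n=\lceil L_n/g\rceil$. Then $\ulim a_n=\infty$ and $\ulim L_n/a_n=g$. For $i\geq0$ consider the ideals of $A$
\[
J_i=(I_n:x_n^{ia_n})_\sharp,\qquad H_i=(I_n^\kk:x_n^{ia_n})_\sharp.
\]
Both sequences increase with $i$, and $J_0=I_\sharp$, $J_g=A$. So $J=\bigoplus_iJ_it^i$ is an ideal of $A[t]$, and checking on generators shows that $J^\kk\subseteq\bigoplus_iH_it^i$.

For fixed $b$, we have $b\leq a_n$ for almost all $n$. Hence \eqref{eq.los}, \eqref{eq.window} and monotonicity give
\[
\ell(A/(J_i,x^b))\leq b\,\ulim\lambda_n(ia_n),\qquad
\ell(A/(H_i,x^b))\geq b\,\ulim\lambda'_n((i+1)a_n).
\]
Divide by $b$, let $b\to\infty$, and sum over $i$. All terms with $i\geq kg$ vanish, so the sums commute with $\ulim$. By \eqref{eq.sample} we obtain
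\begin{align*}
\deg(A[t]/J)&\leq\ulim\sum_{i\geq0}\lambda_n(ia_n)\leq g+N,\\
\deg(A[t]/J^\kk)&\geq\ulim\sum_{i\geq1}\lambda'_n(ia_n)\geq g\,\ulim\rho(I_n)-N.
\end{align*}
For each $P$ in \eqref{eq.deg}, the ideal $JA_P[t]$ is $(P,t)$-primary, so $\ell(A_P[t]/J^\kk)\leq\tau\,\ell(A_P[t]/J)$. Summing over $P$ gives $\deg(A[t]/J^\kk)\leq\tau\deg(A[t]/J)$. Therefore
\[
g\,\ulim\rho(I_n)-N\leq\tau\cdot(g+N).
\]
Divide by $g$ and let $g\to\infty$.
\end{proof}

We can now remove the hypothesis on $\ell(R_n/(I_n,x_n))$.

\begin{theorem}\label{thm.family}
Let $(R_n)$ be a bounded family and let $I_n\subseteq R_n$ be primary ideals with $\ulim\ell(R_n/I_n)=\infty$. Then $\ulim\rho(I_n)\leq\tau(R_\sharp,I_\sharp)$.
\end{theorem}

\begin{proof}
We use induction on $\delta=\dim R_\sharp/I_\sharp$, for all bounded families at once. By \eqref{eq.los}, the case $\delta=0$ is vacuous.

Let $\delta\geq1$. Write $\m_n=(y_{n,1},\dots,y_{n,v})$, and put $R'_n=R_n(u_1,\dots,u_v)$ and $x_n=\sum_iu_iy_{n,i}$. Let $B$ be the cataproduct of the $R'_n$ and let $x\in B$ be the image of $(x_n)$. By Lemma \ref{lem.cata}(1), both parts of Corollary \ref{cor.tau} apply to $A=R_\sharp$, $\fa=I_\sharp$, $B$ and $x$.

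Fix $0<\eps<1$ and apply Lemma \ref{lem.cut} to $I_nR'_n$ and $x_n$. We get ideals $J_n\supseteq I_nR'_n$, integers $a_n$, and an integer $g$ that does not depend on $n$. They satisfy $\rho(I_n)\leq(1+3\eps)\rho(J_n)$ and $\ulim\ell(R'_n/J_n)=\infty$. As $\eps$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq.goal}
\ulim\rho(J_n)\leq(1+\eps)\tau(A,\fa).
\end{equation}

If $\ulim\lambda_{J_n}(0)<\infty$, then Proposition \ref{prop.curve} and Corollary \ref{cor.tau}(1) give
\[
\ulim\rho(J_n)\leq\tau(B,J_\sharp)\leq\tau(B,\fa B)\leq\tau(A,\fa).
\]

Suppose instead that $\ulim\lambda_{J_n}(0)=\infty$. Consider
\[
\widetilde R_n=(R'_n/x_nR'_n)[[T]],\qquad\widetilde J_n=\sum_{i\geq0}(J_n:x_n^{ia_n})T^i\widetilde R_n.
\]
The ideal $\widetilde J_n$ is primary and contains $I_n\widetilde R_n$ and $T^g$. Its colength is $\sum_i\lambda_{J_n}(ia_n)$, which tends to infinity along $\cU$. Moreover $\widetilde J_n^\kk\subseteq\sum_i(J_n^\kk:x_n^{ia_n})T^i\widetilde R_n$. By \eqref{eq.sample} and Lemma \ref{lem.cut}(3),
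\[
a_n\ell(\widetilde R_n/\widetilde J_n)\leq(1+\eps)\ell(R'_n/J_n),\qquad
a_n\ell(\widetilde R_n/\widetilde J_n^\kk)\geq\ell(R'_n/J_n^\kk).
\]
Hence $\rho(J_n)\leq(1+\eps)\rho(\widetilde J_n)$.

The cataproduct of the $\widetilde R_n$ is $\widetilde B=(B/xB)[[T]]$. Since $g$ is independent of $n$, the ideal $\widetilde J_\sharp$ contains $(\fa,T^g)\widetilde B$. By Corollary \ref{cor.tau}(2), $\dim\widetilde B/\widetilde J_\sharp<\delta$. The induction hypothesis and the same corollary now give
\[
\ulim\rho(\widetilde J_n)\leq\tau(\widetilde B,\widetilde J_\sharp)\leq\tau(\widetilde B,(\fa,T)\widetilde B)\leq\tau(A,\fa).
\]
This proves \eqref{eq.goal}.
\end{proof}

\begin{corollary}\label{cor.semi}
Let $A$, $P_n$, $\eta$ and $h$ be as in Lemma \ref{lem.cata}(2), and let $P\supseteq\eta$ be any prime with $\hght(P/\eta)=h$. Then $\ulim\rho_r(A_{P_n})\leq\rho_r(A_P)$ for all $r\geq1$.
\end{corollary}

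\begin{proof}
We claim that $\ulim\rho(I_n)\leq\rho_0(R_\sharp)$ for any primary ideals $I_n$ in any bounded family $(R_n)$. If the colengths tend to infinity, this follows from Theorem \ref{thm.family} and Corollary \ref{cor.chain}. Otherwise $I_\sharp$ is primary, and \eqref{eq.los} together with $I_\sharp^\kk\subseteq(I_n^\kk)_\sharp$ gives $\ulim\rho(I_n)\leq\rho(I_\sharp)$. This proves the claim.

Choosing nearly extremal ideals, we deduce that $\ulim\rho_0(R_n)\leq\rho_0(R_\sharp)$. Apply this to $R_n=A_{P_n}[[t_1,\dots,t_r]]$. With $S$ as in Lemma \ref{lem.cata}(2), Proposition \ref{prop.regular} and Corollary \ref{cor.chain} give
\[
\ulim\rho_r(A_{P_n})\leq\rho_r(S)\leq\rho_{r+h}(A_\eta)\leq\rho_r(A_P).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm.B}
Let $(R,\m)$ be an excellent local ring of positive dimension. Then
\[
\limsup_{\ell(R/I)\to\infty}\rho(I)=\max_{\dim R/P=1}\rho_1(R_P).
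\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem.curve}, the left side is at least $\tau(R,0)$. For the converse, choose primary ideals $I_n$, $n\in\mathbb N$, such that $\ell(R/I_n)\to\infty$ and $\rho(I_n)$ tends to the left side. Let $\cU$ be nonprincipal and let $R_\sharp$ be the cataproduct of the constant family $R$. By Lemma \ref{lem.cata}(2) with $P_n=\m$ and Andr\'e's theorem, $R\to R_\sharp$ is a regular scalar extension. Theorem \ref{thm.family} and Corollary \ref{cor.tau}(1) give $\lim\rho(I_n)\leq\tau(R_\sharp,0)\leq\tau(R,0)$.

To see that the supremum $\tau(R,0)$ is attained, apply Corollary \ref{cor.semi} to a sequence of primes $P_n$ approaching it. Almost every term of the sequence can serve as $P$.
\end{proof}

\section{Proof of Theorem A}

It remains to let $k$ tend to infinity. Completion induces a bijection on primary ideals that preserves colengths and multiplicities, so we may work with excellent rings. If $\dim R=d\geq1$, let $\cC(R)$ be the set of primes of height $d-1$. It is nonempty, and $\dim R/P=1$ for every $P\in\cC(R)$.

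\begin{theorem}\label{thm.formula}
Let $R$ be an excellent local ring of dimension $d\geq1$. Then
\[
c_\infty(R)=\max_{P\in\cC(R)}\eh_1(R_P).
\]
If $R$ has characteristic $p>0$, then also
\[
\limsup_{\ell(R/I)\to\infty}\frac{\ehk(I)}{\ell(R/I)}=\max_{P\in\cC(R)}\ehk(R_P).
\]
\end{theorem}

\begin{proof}
We treat both cases together. Let $C$ be the constant of Proposition \ref{prop.unif} for $R$. The point is that it also works for all the rings $S=R[t]_{(P,t)}$ with $\dim R/P=1$.

For a primary ideal $J$ of such a ring, put $\theta(J)=\lim_k\rho(J)/k^d$. This equals $\vol(J)/\ell(S/J)$ if $P\in\cC(R)$. Otherwise $\dim S<d$ and $\theta(J)=0$. Let $I_n$ be the ideals attached to $J$ in Lemma \ref{lem.curve}. By Proposition \ref{prop.unif}, $\rho(I_n)/k^d$ converges as $k\to\infty$, uniformly in $n$. So the limits in $n$ and $k$ commute, and we get
\begin{equation}\label{eq.theta}
\lim_{n\to\infty}\frac{\vol(I_n)}{\ell(R/I_n)}=\theta(J),\qquad\left|\frac{\rho(J)}{k^d}-\theta(J)\right|\leq\frac Ck.
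\end{equation}
Put $\phi(P)=\sup_J\theta(J)$. Then
\begin{equation}\label{eq.phi}
\left|\frac{\rho_1(R_P)}{k^d}-\phi(P)\right|\leq\frac Ck.
\end{equation}
If $P\in\cC(R)$, then $\phi(P)=\eh_1(R_P)$ in the ordinary case, while $\phi(P)=\ehk(S)=\ehk(R_P)$ in the Frobenius case by \eqref{eq.WY}. If $P\notin\cC(R)$, then $\phi(P)=0$.

By Theorem \ref{thm.B}, Proposition \ref{prop.unif} and \eqref{eq.phi}, the numbers $\limsup\vol(I)/\ell(R/I)$ and $\sup_P\phi(P)$ differ by at most $2C/k$ for every $k\geq 2$. So they are equal.

Finally, choose $P_n\in\cC(R)$ with $\phi(P_n)\to\sup\phi$, and a nonprincipal ultrafilter on $\mathbb N$. Let $\eta$ and $h$ be as in Lemma \ref{lem.cata}(2), and let $P$ be a term of the sequence with $P\supseteq\eta$ and $\hght(P/\eta)=h$. This choice does not involve $k$. Corollary \ref{cor.semi} and \eqref{eq.phi} give $\sup\phi\leq\phi(P)+2C/k$ for every $k\geq 2$. So the supremum is attained at $P$.
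\end{proof}

\begin{example}
Let $R$ be a complete reduced local ring of dimension two. A reduced one-dimensional excellent local ring is semistable if and only if it is regular or a node \cite[Theorem D]{MSstability}. So $c_\infty(R)=1$ if and only if $R$ has at worst nodes at its primes of height one. When a node occurs, the right side of \eqref{eq.CL} is at least $2$. Since a node has $\eh_0=2$, we also see that $\eh_1$ cannot be replaced by $\eh_0$ in Theorem \ref{thm.formula}.
\end{example}

For isolated singularities, the last assertion of the next corollary was conjectured in \cite{MSstability} and proved in \cite{ChenLiu}.

\begin{corollary}\label{cor.attain}
Let $R$ be an excellent local ring of dimension $d\geq1$. Either $\eh_0(R)=\eh_1(R_P)$ for some $P\in\cC(R)$, or $\eh_0(R)=\eh(I)/(d!\ell(R/I))$ for some primary ideal $I$. In particular, if $R_P$ is semistable for all $P\in\cC(R)$ and $\eh_0(R)>1$, then $\eh_0(R)$ is attained by an ideal.
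\end{corollary}

\begin{proof}
If $\eh_0(R)=c_\infty(R)$, use Theorem \ref{thm.formula}. Otherwise $\eh_0(R)$ is a supremum over ideals of bounded colength. For these, both $\ell(R/I)$ and $\eh(I)$ are bounded integers, so the ratio takes finitely many values.
\end{proof}

Because the maximum is attained, we can prove strict inequalities by induction on the dimension. This settles Conjecture \ref{conj}(c), and in dimension at least two it gives a gap for all ideals.

\begin{theorem}\label{thm.HKconj}
Let $R$ be a local ring of characteristic $p>0$ and dimension $d\geq1$ with $\eh(\widehat R_{\red})>1$. Then $c_\infty(R)<\ehk(R)$. If $d\geq2$, then even $\eh_0(R)<\ehk(R)$.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete, and we use induction on $d$. Choose $P\in\cC(R)$ with $c_\infty(R)=\eh_1(R_P)$. By Theorem \ref{thm.formula} and \eqref{eq.WY}, $\ehk(R_P)\leq\ehk(R)$. As $R_P$ is excellent, its reduction commutes with completion.

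Suppose first that $\eh((R_P)_{\red})=1$, which is automatic if $d=1$. By the associativity formula, there is exactly one minimal prime $\fp\subseteq P$ with $\hght(P/\fp)=d-1$, and $\eh(R_P)=\ell(R_\fp)$. Lech's inequality gives $\eh_1(R_P)\leq\ell(R_\fp)$. On the other hand,
\[
\ehk(R)=\sum_{\dim R/\fq=d}\ell(R_\fq)\ehk(R/\fq),
\]
and $\fp$ occurs in this sum. Since $\eh(R_{\red})>1$, either the sum has a second term, or $R/\fp$ is singular and $\ehk(R/\fp)>1$. In both cases $\ehk(R)>\ell(R_\fp)\geq c_\infty(R)$.

Suppose next that $\eh((R_P)_{\red})>1$. If $d\geq3$, then $\eh_1(R_P)\leq\eh_0(R_P)<\ehk(R_P)$ by induction. If $d=2$, we use \cite[Corollary 5.9]{HMQS}: an equicharacteristic local ring $S$ with $\dim S\geq2$ and $\eh(\widehat S_{\red})>1$ satisfies $\eh_0(S)<\eh(S)$. For $S=R_P[[t]]$ this gives $\eh_1(R_P)<\eh(R_P)=\ehk(R_P)$. So $c_\infty(R)<\ehk(R)$ in all cases.

If $d\geq2$, then $\eh(I)<d!\ehk(I)$ for every primary ideal $I$ by a theorem of Hanes \cite[Theorem 2.4]{Hanes}. Together with \eqref{eq.WY} and Corollary \ref{cor.attain}, this gives $\eh_0(R)<\ehk(R)$.
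\end{proof}

The next result completes the proof of Theorem A.

\begin{theorem}\label{thm.HKlimit}
Let $R$ be a local ring of characteristic $p>0$ and dimension $d\geq1$. Then $\ehk(I)/\ell(R/I)\to1$ as $\ell(R/I)\to\infty$ if and only if $\widehat R$ is equidimensional and has an isolated singularity.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Suppose that the ratio tends to $1$. Let $\dim R/P=1$ and $S=R[t]_{(P,t)}$. By \eqref{eq.theta}, $\theta(J)=1$ for every primary ideal $J$ of $S$. Thus $P\in\cC(R)$ and $\ehk(J)=\ell(S/J)$ for all such $J$. Taking a parameter ideal shows that $S$ is Cohen--Macaulay, and taking the maximal ideal then shows that $S$ is regular. So $R_P$ is regular of dimension $d-1$. Every nonmaximal prime lies in such a $P$, so $R$ is equidimensional and has an isolated singularity.

For the converse, we replace $R$ by $R(u)$. This preserves the hypotheses and makes the residue field infinite. Fix $\eps>0$. By Theorem \ref{thm.formula} and \eqref{eq.WY}, there is $C_1$ such that $\ehk(J)\leq(1+\eps)\ell(R/J)+C_1$ for all ideals $J$ of finite colength. The ring $R$ is an equidimensional quotient of a regular ring and is Cohen--Macaulay on the punctured spectrum. So it is generalized Cohen--Macaulay, and there is $C_2$ with $\ell(R/Q)\leq\eh(Q)+C_2$ for all parameter ideals $Q$ \cite{CST}.

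Let $I$ be a primary ideal with minimal generators $f_1,\dots,f_\mu$, let $Q$ be a minimal reduction of $I$, and put $Q_i=Q+(f_1,\dots,f_i)$. The module $Q_i^{[q]}/Q_{i-1}^{[q]}$ is a quotient of $R/(Q_{i-1}:f_i)^{[q]}$, while $Q_i/Q_{i-1}\cong R/(Q_{i-1}:f_i)$. Since $\ehk(Q)=\eh(Q)=\eh(I)$, we get
\begin{align*}
\eh(I)-\ehk(I)&\leq\sum_{i=1}^\mu\ehk(Q_{i-1}:f_i)\leq(1+\eps)\ell(I/Q)+C_1\mu\\
&\leq(1+\eps)\big(\eh(I)+C_2-\ell(R/I)\big)+C_1\mu.
\end{align*}
By Lech's inequality it follows that
\[
\frac{\ehk(I)}{\ell(R/I)}\geq1-\eps\,d!\eh(R)-\frac{(1+\eps)C_2+C_1\mu}{\ell(R/I)}.
\]
Now $\mu/\ell(R/I)\to0$ as $\ell(R/I)\to\infty$, by \cite[Corollary 3.5]{HMQS} applied to $\widehat R$. As $\eps$ is arbitrary, the lower limit of the ratio is at least $1$. The upper limit is $1$ by Theorem \ref{thm.formula}.
\end{proof}

We close with the semicontinuity statement announced in the introduction. As for the Hilbert--Kunz multiplicity in \cite{Polstra}, it comes from semicontinuity for each fixed power together with a uniform estimate.

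\begin{corollary}\label{cor.usc}
Let $X$ be an equidimensional scheme of finite type over a field and let $r\geq1$. Then $x\mapsto\eh_r(\mathcal O_{X,x})$ is upper semicontinuous on the set of closed points of $X$.
\end{corollary}

\begin{proof}
We may assume $X=\Spec A$. Put $d=\dim A+r$. Apply Lemma \ref{lem.lower} to $A[t_1,\dots,t_r,u]$ at the primes generated by $(P,t)$. It gives $c$ such that $\rho_r(A_P)\geq(k-c)^d\eh_r(A_P)$ for all maximal ideals $P$ and all $k>c$.

Let $Y$ be the set of closed points at which $\eh_r\geq\gamma$, and let $P$ be a closed point in the closure of $Y$. Choose an ultrafilter on $Y$ that contains $Y\cap U$ for every open neighborhood $U$ of $P$, and regard $Y$ as a family of primes indexed by itself. In the notation of Lemma \ref{lem.cata}(2), we have $\eta\subseteq P$ and $h=\dim A/\eta=\hght(P/\eta)$. Corollary \ref{cor.semi} gives $(k-c)^d\gamma\leq\rho_r(A_P)$. Divide by $k^d$ and let $k\to\infty$. By Proposition \ref{prop.unif} we obtain $\gamma\leq\eh_r(A_P)$, so $P\in Y$.
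\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre} M. Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. 13 (1974), 297--307.

\bibitem{ChenLiu} H.-G. Chen and F. Liu, \emph{Asymptotic Lech bounds and Bertini flags}, arXiv:2610.17784.

\bibitem{CST} N. T. Cuong, P. Schenzel and N. V. Trung, \emph{Verallgemeinerte Cohen--Macaulay-Moduln}, Math. Nachr. 85 (1978), 57--73.

\bibitem{Hanes} D. Hanes, \emph{Notes on the Hilbert--Kunz function}, J. Algebra 265 (2003), 619--630.

\bibitem{HH} F. Hayasaka and E. Hyry, \emph{On the Buchsbaum--Rim function of a parameter module}, J. Algebra 327 (2011), 307--315.

\bibitem{HochbaumMaass} D. S. Hochbaum and W. Maass, \emph{Approximation schemes for covering and packing problems in image processing and VLSI}, J. ACM 32 (1985), 130--136.

\bibitem{Huneke} C. Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. 107 (1992), 203--223.

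\bibitem{HMQS} C. Huneke, L. Ma, P. H. Quy and I. Smirnov, \emph{Asymptotic Lech's inequality}, Adv. Math. 372 (2020), 107296; arXiv:1907.08344.

\bibitem{Lech} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960), 63--86.

\bibitem{MSuniform} L. Ma and I. Smirnov, \emph{Uniform Lech's inequality}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2203.06739.

\bibitem{MSstability} L. Ma and I. Smirnov, \emph{Lech--Mumford constant and stability of local rings}, arXiv:2508.19893.

\bibitem{Matsumura} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Mumford} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. (2) 23 (1977), 39--110.

\bibitem{Polstra} T. Polstra, \emph{Uniform bounds in F-finite rings and lower semi-continuity of the F-signature}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1506.01073.

\bibitem{Popescu} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

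\bibitem{Schoutens} H. Schoutens, \emph{The use of ultraproducts in commutative algebra}, Lecture Notes in Math. 1999, Springer, 2010.

\bibitem{WY} K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert--Kunz multiplicity and an inequality between multiplicity and colength}, J. Algebra 230 (2000), 295--317.

\end{thebibliography}

\end{document}
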